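# Maximal stable quotients in NIP theories: arbitrary types and descent to a Morley sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupiński and Portillo proved that an invariant type over a very saturated model of an NIP theory has a finest stable quotient that is relatively type-definable over a small set. We remove both the invariance and the saturation hypothesis: for any type $p(x)$ over any set, $|T|+|x|$ parameters suffice. If $p$ is $A$-invariant, we show that the quotient is defined over $A$ together with any infinite Morley sequence of $p$. Krupiński and Portillo asked whether $A$ alone suffices. We show that it does not, even when $A$ is a model of ACVF, and that no finite bound on the length of the Morley sequence is possible.

## 1. Introduction

Throughout, $T$ is a complete NIP theory with monster model $\mathfrak U$. All parameter sets and tuples are small, and types over small sets are identified with their sets of realizations. For $p\in S_x(B)$, let $E^{\rm st}(p)$ be the finest $B$-type-definable equivalence relation on $p$ with stable quotient. This relation exists for formal reasons. The problem is to determine which parameters it needs.

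### Previous results

Haskel and Pillay [HP] proved that a type-definable group in an NIP theory has a smallest type-definable subgroup with stable quotient. The counterpart for types is the following.

**Theorem** (Krupiński–Portillo [KP, Theorem 3.7]). *Let $\mathfrak C$ be a monster model whose degree of saturation is at least $\beth_{(\beth_2(|x|+|T|+|A|))^+}$, and let $p\in S_x(\mathfrak C)$ be $A$-invariant. Among the equivalence relations on $p$ that have stable quotient and are relatively type-definable over a $\mathfrak C$-small subset of $\mathfrak C$, there is a finest one.*

They ask whether invariance can be dropped, whether the large saturation can be dropped, and whether this relation is relatively type-definable over $A$ [KP, Introduction and Question 3.8].

I know of no later improvement. The thesis [Po] keeps both hypotheses, and [KP2] considers stable quotients over a fixed parameter set. The closest results on changing the base are the descent theorems of Haskell–Hrushovski–Macpherson [HHM, Theorem 4.9] and Simon–Vicaría [SV], which concern stably dominated types.

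### New results

We answer all three questions.

**Theorem A.** *Let $B$ be any set, $p\in S_x(B)$ any type, and $E$ a $B$-type-definable equivalence relation on $p$ with stable quotient. There is $C\subseteq B$ with $|C|\le |T|+|x|$ such that $E$ is the restriction of a $C$-type-definable equivalence relation on $p|C$ with stable quotient. In particular, $E^{\rm st}(p)$ is the restriction of $E^{\rm st}(p|C)$ for some such $C$.*

Taking $B=\mathfrak C$ gives the conclusion of the Krupiński–Portillo theorem for every $p\in S_x(\mathfrak C)$, as soon as sets of size $|T|+|x|$ count as small. It also identifies their relation with $E^{\rm st}(p)$.

**Theorem B.** *Let $p$ be a global $A$-invariant type and $I=(a_i)_{i<\omega}$ a Morley sequence of $p$ over $A$. For every $D\supseteq AI$,*
$$E^{\rm st}(p|D)=E^{\rm st}(p|AI)\cap (p|D)^2 .$$
*If $p$ is generically stable, or if $A$ is a model and $p$ is definable, the same holds with $A$ in place of $AI$.*

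Thus, once a Morley sequence is named, further parameters create no new stable quotients. In general the Morley sequence is needed.

**Theorem C.** *There is a countable model $M$ of ACVF such that, for each $n\ge1$, some global $M$-invariant type $p$ in $n+1$ field variables has the following property. If $N\supseteq M$ is an $\aleph_1$-saturated model and $J\subseteq N$ is a Morley sequence of $p$ over $M$ of length $n-1$, then $E^{\rm st}(p|N)$ is not relatively type-definable over $MJ$.*

The case $n=1$ answers [KP, Question 3.8] negatively.

The two steps of Lemma 3.1 adapt arguments of [HP] and [KP]. Invariance is avoided by working over one fixed realization of $p$, and the Erdős–Rado theorem is replaced by a count of finite sets of formulas. The main new ingredient of Theorem B is Proposition 5.4. The last step of its proof uses Simon's finite-cofinite theorem, in an induction modelled on his argument for amalgamating generically stable partial types [S3, §2].

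## 2. Preliminaries

Let $X$ and $E$ be type-definable over $B$, with $E$ an equivalence relation on $X$. In terms of representatives, $X/E$ is *stable* if the following holds.

**(S)** For every $B$-indiscernible sequence $(a_i,b_i)_{i<\omega}$ with $a_i\in X$, there is $\sigma\in\operatorname{Aut}(\mathfrak U/B)$ with $\sigma(a_0)\,E\,a_1$ and $\sigma(b_1)=b_0$.

Stability does not depend on $B$ and is preserved by small products ([HP, Remark 1.4]; products are treated in [KP2, Appendix B]). By (S), it is preserved by restriction to type-definable subsets and by pulling back along definable maps. Hence an intersection of a small family of relations with stable quotient has stable quotient, and $E^{\rm st}(p)$ exists.

Suppose $E$ is a $c$-type-definable equivalence relation with stable quotient on a complete type over $c$. Its *scheme* is the set $\pi(x,y,z)$ of all $L$-formulas $\varphi$ such that $\varphi(x,y,c)$ holds on $E$. For every $e\equiv c$, the type $\pi(x,y,e)$ defines a conjugate relation $E_e$ on the complete type $\pi(x,x,e)$. By compactness, for each $\varphi\in\pi$ we can fix $\varphi^*\in\pi$ such that, for all $e\equiv c$,
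$$a'\,E_e\,a\ \wedge\ \varphi^*(a,b,e)\ \wedge\ b\,E_e\,b'\ \Longrightarrow\ \varphi(a',b',e).\tag{1}$$

We use standard facts on NIP and invariant types from [S2, Chapter 2]. In particular, if $\kappa>|T|+|x|+|D|$ is regular, an indiscernible sequence of $x$-tuples of length $\kappa$ has a $D$-indiscernible tail. We also need the following.

**Fact 2.1** (Simon [S1, Theorem 3.30]). *Let $J_1+J_2+J_3$ be indiscernible, with $J_1,J_3$ infinite and $J_1+J_3$ indiscernible over $D$. Then every formula over $D$ holds on a finite or cofinite subset of $J_2$.*

**Corollary 2.2.** *If moreover $J_2$ is infinite and $D$-indiscernible, then increasing $m$-tuples from $J_2$ and from $J_1+J_3$ have the same type over $D$, for every $m$.*

*Proof.* Suppose a formula distinguishes them. By compactness we may assume that $J_1=J_1'+J_1''$ and that each of $J_1',J_1'',J_2,J_3$ is an infinite concatenation of $m$-tuples. Apply Fact 2.1 to the resulting sequence of $m$-tuples, with middle part $J_1''+J_2$. ∎

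## 3. Proof of Theorem A

**Lemma 3.1** (Chain lemma). *Let $\pi$ be a scheme and $\varepsilon\in\pi$. The following conditions on $a$ and $(b_i,c_i)_{i<\omega}$ are inconsistent:*
$$\pi(a,a,c_i),\qquad b_i\equiv_{c_{<\omega}}a,\qquad \pi(a,b_i,c_j)\ \ (j<i),\qquad \neg\varepsilon(a,b_i,c_i).$$

*Proof.* The conditions form a partial type and pass to subsequences. If they are consistent, they are therefore realized by an $a$-indiscernible sequence $(b_i,c_i)_{i\in\mathbb Q}$. Write $E_i$ for $E_{c_i}$.

*Step 1. Let $J\subseteq\mathbb Q$ be order-isomorphic to $\mathbb Q$, let $i\in J$, and let $b\equiv_{c_J}b'\equiv_{c_J}a$. If $b\,E_j\,b'$ for all $j\in J\setminus\{i\}$, then $b\,E_i\,b'$.*

We may assume $b=a$. Suppose that $\neg\varphi(a,b',c_i)$ for some $\varphi\in\pi$. Let $G=\operatorname{Aut}(\mathfrak U/c_J)$, and let $H_j\le G$ be the stabilizer of the $E_j$-class of $a$. By indiscernibility and the homogeneity of $J$, for every $k\in J$ there is $\sigma_k\in\bigcap_{j\in J\setminus\{k\}}H_j$ with $\neg\varphi(a,\sigma_k a,c_k)$.

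For finite $w\subseteq J$, let $\sigma_w$ be the product of the $\sigma_k$, $k\in w$, in increasing order. If $k\notin w$, then $\sigma_w\in H_k$, so $\varphi^*(a,\sigma_wa,c_k)$ holds. If $k\in w$, write $\sigma_w=h\sigma_kh'$ with $h,h'\in H_k$. Then $\varphi^*(a,\sigma_wa,c_k)$ would give $\varphi^*(h^{-1}a,\sigma_kh'a,c_k)$, and hence $\varphi(a,\sigma_ka,c_k)$ by (1). So $\varphi^*(a,\sigma_wa,c_k)$ holds exactly when $k\notin w$. This contradicts NIP.

*Step 2. $a\,E_1\,b_0$.*

Put $O=\mathbb Q\setminus[0,1]$ and $C=c_O$. The relation $F=\bigcap_{j\in O}E_j$ on $\operatorname{tp}(a/C)$ has stable quotient, and $(b_i,c_i)_{0\le i\le 1}$ is $Ca$-indiscernible. Inverting the automorphism in (S), we get $\sigma\in\operatorname{Aut}(\mathfrak U/Ca)$ with $\sigma(c_0)=c_1$ and $\sigma(b_1)\,F\,b_0$.

Since $b_1\equiv_{Cc_0}a$ and $a\,E_0\,b_1$, we have $\sigma(b_1)\equiv_{Cc_1}a$ and $a\,E_1\,\sigma(b_1)$. Step 1 with $J=O\cup\{1\}$ gives $\sigma(b_1)\,E_1\,b_0$. This proves Step 2.

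By indiscernibility, $a\,E_j\,b_0$ for all $j>0$. This also holds for $j<0$, by hypothesis. Step 1 with $J=\mathbb Q$ now gives $a\,E_0\,b_0$, a contradiction. ∎

Let $p,B,E$ be as in Theorem A, and put $\lambda=|T|+|x|$.

**Lemma 3.2.** *Let $\varphi(x,y)\in L(B)$ hold on $E$. There are $C\subseteq B$ with $|C|\le\lambda$ and a $C$-type-definable equivalence relation $F\supseteq E$ on $p|C$ that has stable quotient and implies $\varphi$.*

*Proof.* Let $\Pi$ be the set of $L(B)$-formulas that hold on $E$. For each $\alpha\in\Pi$ choose $\alpha'\in\Pi$ with $\alpha'(x,y)\wedge\alpha'(y,z)\vdash\alpha(x,z)$.

For $\alpha\in\Pi$ and $\psi(x,w)\in L$, call $(a_i,d_i)_{i<\omega}$ an *$(\alpha,\psi)$-ladder* if
$$\forall y\,\bigl(\alpha(a_i,y)\to\psi(y,d_j)\bigr)\ \text{ for } i<j,\qquad \neg\psi(a_i,d_j)\ \text{ for } i>j.$$
There is no such ladder with all $a_i\models p$. Otherwise we could take it $B$-indiscernible, and (S) would give $\psi(a_1,d_0)$. By compactness, choose $\chi_{\alpha,\psi}\in p$ such that there is no $(\alpha,\psi)$-ladder with all $a_i\models\chi_{\alpha,\psi}$.

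Choose $C\subseteq B$ of size at most $\lambda$ such that $\varphi$ is over $C$ and, whenever $\alpha\in\Pi$ is over $C$, so are $\alpha'$ and all $\chi_{\alpha,\psi}$. Then $\Pi\cap L(C)$ defines an equivalence relation $F\supseteq E$ on $p|C$ that implies $\varphi$.

Suppose that a $C$-indiscernible sequence $(a_i,d_i)$ violates (S) for $F$. Put $r=\operatorname{tp}(a_0d_1/C)$ and $r'=\operatorname{tp}(a_1d_0/C)$. Then $r(x,w)\cup F(x,y)\cup r'(y,w)$ is inconsistent. By compactness, after adding parameters from $C$ to the $d_i$, the sequence is an $(\alpha,\psi)$-ladder for some $\alpha\in\Pi\cap L(C)$ and some $\psi$. This is impossible because $\chi_{\alpha,\psi}\in p|C$. ∎

*Proof of Theorem A.* It suffices to show that $E$ is the restriction to $p$ of an intersection of at most $\lambda$ relations as in Lemma 3.2. Suppose not, and fix $a\models p$. Recursively for $i<\lambda^+$, we can choose such relations $F_i$, over sets $C_i$, and realizations $b_i\models p$ with
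$$a\,F_j\,b_i\ \ (j<i),\qquad \neg(a\,F_i\,b_i).$$
The same $a$ works at every stage because $\operatorname{Aut}(\mathfrak U/B)$ is transitive on $p$.

Enlarging the $C_i$ and allowing repetitions, enumerate them as tuples $c_i$ in one fixed tuple of $\lambda$ variables. Let $\pi_i$ be the scheme of $F_i$ over $c_i$. There are only $\lambda$ formulas in these variables. So, after thinning, there is a single $\varepsilon\in\bigcap_i\pi_i$ with $\neg\varepsilon(a,b_i,c_i)$ for all $i<\lambda^+$.

Call a finite set of formulas *rare* if it is contained in $\pi_i$ for only finitely many $i$. At most $\lambda$ indices $i$ have a rare subset of $\pi_i$, so choose $i_*$ that has none. Every finite subset of $\pi_{i_*}$ is then contained in $\pi_i$ for an increasing $\omega$-sequence of indices $i$. Hence the conditions of Lemma 3.1 for $\pi_{i_*}$ and $\varepsilon$ are finitely satisfiable, a contradiction.

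For the last assertion, apply the result to $E=E^{\rm st}(p)$, obtaining $F$ over $C$. Then
$$E^{\rm st}(p)\subseteq E^{\rm st}(p|C)\cap p^2\subseteq F\cap p^2=E^{\rm st}(p).\qquad ∎$$

## 4. Bases for invariant types

Fix a global $A$-invariant type $p(x)$. In Sections 4 and 5, parameter sets contain $A$ and Morley sequences are Morley sequences of $p$. Write $E_D=E^{\rm st}(p|D)$. If $C\subseteq D$, then $E_D\subseteq E_C$.

Call $C$ a *base* if $E_C$ and $E_D$ agree on $p|D$ for every $D\supseteq C$. Supersets and $A$-conjugates of bases are bases. The main assertion of Theorem B is that $AI$ is a base.

**Lemma 4.1.** *Let $I=(a_i)_{i<\omega}$ be Morley over $D$, and let $D'\supseteq D$. Any small family of realizations of $p|DI$ can be moved into $p|D'$ by a single automorphism over $DI$.*

*Proof.* Otherwise, by compactness, there are $m<\omega$, a formula $\theta(x_1,\dots,x_k)$ over $D_0=Da_{<m}$ satisfied by members of the family, and $\varphi\in p|D'$, such that $\theta\vdash\bigvee_l\neg\varphi(x_l)$.

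Any finite Morley sequence $J$ over $D_0$ is $D_0$-conjugate to a segment of $I$. So $\theta$ is satisfied by realizations of $p|D_0J$, and $p|D_0J$ is consistent with $\neg\varphi$. It is also consistent with $\varphi$. We can therefore build a Morley sequence over $D_0$ on which $\varphi$ alternates infinitely often, contradicting NIP. ∎

**Lemma 4.2.**

(a) *If $a\models p|D$ and $J$ is Morley over $Da$ of length $\omega$, then $a\,E_D\,a^*$ for some $a^*\models p|DJ$.*

(b) *If $a,b\models p|D$ and $D'\supseteq D$, there are $\sigma\in\operatorname{Aut}(\mathfrak U/D)$ and $a',b'\models p|D'$ with $\sigma(a)\,E_D\,a'$ and $\sigma(b)\,E_D\,b'$.*

*Proof.* (a) Take a Morley sequence $a^0+J^0+a^1+J^1+\cdots$ over $D$, with each $J^k$ of length $\omega$. Since $a^0J^1\equiv_DaJ$, we may assume that $a^0J^1=aJ$. By (S), there is $\sigma$ over $D$ with $\sigma(a^0)\,E_D\,a^1$ and $\sigma(J^1)=J^0$. Take $a^*=\sigma^{-1}(a^1)$.

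(b) Take $J$ Morley over $Dab$. Apply (a) to $a$ and to $b$, and then apply Lemma 4.1 to $a^*,b^*$. ∎

**Lemma 4.3.**

(a) *If $C\subseteq D\subseteq D'$ and $E_C,E_{D'}$ agree on $p|D'$, then $E_C,E_D$ agree on $p|D$.*

(b) *A base exists.*

(c) *Let $B\subseteq D$ with $D$ a base. Then $B$ is a base, provided that:*

- **(G)** *every small family of realizations of $p|B$ can be moved into $p|D$ by an automorphism over $B$;*
- **(W)** *for $a,b\models p|D$, whether $a\,E_D\,b$ holds depends only on $\operatorname{tp}(ab/B)$.*

*Proof.* (a) Let $a,b\models p|D$ with $a\,E_C\,b$, and take $\sigma,a',b'$ from Lemma 4.2(b). Then $a'\,E_C\,b'$, so $a'\,E_{D'}\,b'$, so $a'\,E_D\,b'$. Hence $a\,E_D\,b$.

(b) Otherwise, with $\lambda=|T|+|x|$, build an increasing chain $(C_\alpha)_{\alpha<\lambda^+}$ in which $C_{\alpha+1}$ witnesses that $C_\alpha$ is not a base. Let $D'$ be its union. By Theorem A, some $E_{C_\alpha}$ agrees with $E_{D'}$ on $p|D'$. This contradicts (a).

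(c) For $a,b\models p|B$, put $a\,F\,b$ if some $B$-conjugate of $(a,b)$ lies in $E_D$. This relation is $B$-type-definable. By (W) it agrees with $E_D$ on $p|D$, and so by (G) it is an equivalence relation.

Let $(a_i,b_i)$ be $B$-indiscernible with $a_i\models p|B$. By (G), Ramsey's theorem and compactness, some $B$-conjugate of this sequence is $D$-indiscernible with first coordinates in $p|D$. So (S) for $E_D$ implies (S) for $F$.

Thus $E_B\subseteq F$, and $E_B$ agrees with $E_D$ on $p|D$. It therefore agrees with $E_{D'}$ on $p|D'$ for all $D'\supseteq D$. By (a), $B$ is a base. ∎

## 5. Proof of Theorem B

Name the elements of $A$ by constants. Choose a base $C_0$ and a Morley sequence $I_0$ of length $\omega$ over it. Let $c$ enumerate the base $C_0I_0$, let $Z$ be the set of conjugates of $c$, and let $\pi$ be the scheme of $E_c$. Every $e\in Z$ is a base, so
$$E_e\text{ and }E_{e'}\text{ agree on }p|ee'\qquad(e,e'\in Z).\tag{2}$$
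For a fixed index order, the condition "$e\in Z$ and $K$ is Morley over $e$" is a complete type in $(e,K)$.

To prove (W), we must compare $E_e$ and $E_{e'}$ on elements that realize $p|e$ and $p|e'$ but need not realize $p|ee'$. We first make (2) uniform. We then compare the two relations along long Morley sequences, and finally on single pairs.

### 5.1. Uniformity

**Lemma 5.1.** *For every $\varepsilon\in\pi$ there is $\delta\in\pi$ such that, for all $e,e'\in Z$ and $a,b\models p|ee'$,*
$$\delta(a,b,e)\ \Longrightarrow\ \varepsilon(a,b,e').$$

*Proof.* Suppose not. Given $\delta\in\pi$, apply the failure to $\delta^*$ and conjugate. We get $e_\delta\in Z$ and $a,b\models p|ce_\delta$ with $\delta^*(a,b,c)$ and $\neg\varepsilon(a,b,e_\delta)$. By Lemma 4.2(b) and (1), for every $D\supseteq ce_\delta$ there are $a',b'\models p|D$ with
$$\delta(a',b',c)\wedge\neg\varepsilon^*(a',b',e_\delta).\tag{3}$$

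Fix $\alpha\in\pi$ and choose $c_i\in Z$ recursively, as follows. By (2) and compactness, there is $\delta_i\in\pi$ such that $\delta_i(x,y,c)$ implies $\bigwedge_{j<i}\alpha(x,y,c_j)$ on $p|cc_{<i}$. Put $c_i=e_{\delta_i}$.

Now fix $a\models p|cc_{<\omega}$. By (3) and conjugation over $cc_{<\omega}$, there are $b_i\models p|cc_{<\omega}$ with $\alpha(a,b_i,c_j)$ for $j<i$ and $\neg\varepsilon^*(a,b_i,c_i)$. Since $\alpha$ was arbitrary, this contradicts Lemma 3.1 by compactness. ∎

### 5.2. Comparison along Morley sequences

Let $\kappa=(|T|+|x|+|c|)^+$. A *block* is a Morley sequence of order type $\kappa$. "For late $a\in K$" means for all $a$ in some tail of $K$.

**Lemma 5.2.** *Let $K$ be a block that is Morley over $e\in Z$, and let $D\supseteq e$ with $|D|<\kappa$. For late $a\in K$ there is $d\models p|D$ with $d\,E_e\,a$.*

*Proof.* A tail of $K$ has constant type $s$ over $D$. Following it by a Morley sequence over $DK$ gives a Morley sequence over $e$ that first realizes $s$ and then $p|D$.

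By conjugation and Ramsey's theorem, there is thus an $e$-indiscernible sequence $(a_i,D_i)_{i<\omega}$ with $D_i\equiv_eD$, in which $a_i$ realizes the copy of $s$ over $D_j$ for $i<j$ and realizes $p|D_j$ for $i>j$. By (S), some realization of $s$ is $E_e$-equivalent to a realization of $p|D$. Hence every realization of $s$ is. ∎

Suppose a block $K$ is Morley over each of $e,e'\in Z$. Write $e\sim_Ke'$ if, for late $a\in K$, there is $d\models p|ee'$ with $d\,E_e\,a$ and $d\,E_{e'}\,a$. In that case (2) gives, for late $a\in K$,
$$d\,E_e\,a\iff d\,E_{e'}\,a\qquad\text{for all }d\models p|ee'.\tag{4}$$

The relation $\sim_K$ is reflexive, symmetric and $\operatorname{Aut}(\mathfrak U/K)$-invariant. It is also transitive: if $e\sim_Ke'\sim_Ke''$, use Lemma 5.2 to choose $d\models p|ee'e''$ with $d\,E_e\,a$, and apply (4) twice. Note that $e\sim_Ke'$ whenever all elements of $K$ realize $p|ee'$, by taking $d=a$.

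We will use the following *copying construction*. Suppose $K_0+\dots+K_m$ is Morley over $e$ and over $e'$, and each block $K_l$ has constant type over $ee'$. Let $L=\sum_tL_t$ be a sum of blocks that is Morley over $e$, and let $t\mapsto l(t)\in\{0,\dots,m\}$ be nondecreasing. Then there is $f\in Z$ such that $L$ is Morley over $f$ and
$$(a,e,f)\equiv(a',e,e')\qquad(a\in L_t,\ a'\in K_{l(t)}).$$
Indeed, compactness gives a sequence of the same order type as $L$ that is Morley over $e$ and over $e'$ and has the prescribed types over $ee'$. Send it to $L$ by an automorphism over $e$, and let $f$ be the image of $e'$. We say that $L_t$ *copies* $K_{l(t)}$ *over* $f$.

**Lemma 5.3.** *Let $K_0+K_1+K_2$ be a sum of blocks that is Morley over each of $e,e'\in Z$. If $e\sim_{K_0}e'$ and $e\sim_{K_2}e'$, then $e\sim_{K_1}e'$.*

*Proof.* Passing to tails, assume that each $K_l$ has constant type $s_l$ over $ee'$. Suppose $e\not\sim_{K_1}e'$. By compactness there is $\varepsilon\in\pi$ such that
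$$a\models s_1,\quad d,d'\models p|ee',\quad d\,E_e\,a,\quad d'\,E_{e'}\,a\quad\Longrightarrow\quad\neg\varepsilon(d,d',e').\tag{5}$$
Take $\delta$ for $\varepsilon$ from Lemma 5.1. We show that $\delta^*(x,y;z)$ has the independence property.

Fix $n$, and let $L=L_1+\dots+L_n$ be a sum of blocks that is Morley over $e$. Write $\sim_t$ for $\sim_{L_t}$. For each $t$ choose $e_t$ over which $L_t$ copies $K_1$, the earlier blocks copy $K_0$, and the later blocks copy $K_2$. Since $L$ is Morley over both $e$ and $e_t$, there is $\sigma_t\in\operatorname{Aut}(\mathfrak U/L)$ with $\sigma_te=e_t$.

Let $H_t\le\operatorname{Aut}(\mathfrak U/L)$ be the stabilizer of the $\sim_t$-class of $e$. Then $\sigma_u\in H_t$ for $u\ne t$. For $w\subseteq\{1,\dots,n\}$, let $\sigma_w$ be the ordered product of the $\sigma_t$ with $t\in w$, and put $f_w=\sigma_we$. There are two cases:

- If $t\notin w$, then $f_w\sim_te$.
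- If $t\in w$, write $\sigma_w=h\sigma_th'$ with $h,h'\in H_t$ depending on $(t,w)$. Then $e\sim_the$ and $f_w\sim_the_t$.

Let $D$ consist of the finitely many members of $Z$ just mentioned. Choose $a_t\in L_t$ late enough for all the corresponding instances of (4) and of Lemma 5.2 over $D$. Choose $d_t\models p|D$ with $d_t\,E_e\,a_t$.

If $t\notin w$, then (4) gives $d_t\,E_{f_w}\,a_t$, so $\delta^*(d_t,a_t,f_w)$ holds.

If $t\in w$, choose $d'\models p|D$ with $d'\,E_{f_w}\,a_t$. By (4), $d_t\,E_{he}\,a_t$ and $d'\,E_{he_t}\,a_t$. Since $h$ fixes $a_t$, we have $(a_t,he,he_t)\equiv(a,e,e')$ for $a\models s_1$. So (5) gives $\neg\varepsilon(d_t,d',he_t)$. Lemma 5.1 then gives $\neg\delta(d_t,d',f_w)$, and (1) gives $\neg\delta^*(d_t,a_t,f_w)$.

Thus $\delta^*$ shatters the $n$ pairs $(d_t,a_t)$. As $\delta^*$ does not depend on $n$, this contradicts NIP. ∎

**Proposition 5.4.** *If a block $K$ is Morley over each of $e,e'\in Z$, then $e\sim_Ke'$.*

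*Proof.* Suppose not. Passing to a tail, assume that $K$ has constant type over $ee'$. By Lemma 5.2, each of its elements is $E_{e'}$-equivalent to a realization of $p|ee'$. Let $K'$ be a block that is Morley over $ee'K$.

Take a sum of blocks
$$L+L_0+L_1+\cdots+R$$
that is Morley over $e$. For each $t<\omega$, choose $e_t$ over which $L,L_0,\dots,L_t$ copy $K$ and the remaining blocks copy $K'$. For each $a\in L$ choose $d_{t,a}\models p|ee_t$ with $d_{t,a}\,E_{e_t}\,a$, and put $u_t=(d_{t,a})_{a\in L}$.

These conditions are type-definable, since $\operatorname{tp}(ee_t)=\operatorname{tp}(ee')$ is fixed, and they pass to subsequences in $t$. So we may assume that $(u_t,L_t,e_t)_{t<\omega}$ is indiscernible over $eLR$.

Apply (S) to the stable product $((p|e)/E_e)^\kappa$. We obtain $\sigma\in\operatorname{Aut}(\mathfrak U/eLR)$ with
$$\sigma(L_1)=L_0,\qquad \sigma(d_{0,a})\,E_e\,d_{1,a}\quad(a\in L).$$
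Put $f=\sigma(e_0)$. The sequence $L+L_0+R$ is Morley over each of $e,e_1,f$. The elements of $L_0$ and $R$ realize $p|ef$, and those of $R$ realize $p|ee_1$. Hence
$$f\sim_{L_0}e,\qquad f\sim_Re\sim_Re_1.$$

We claim that also $f\sim_Le_1$. For late $a\in L$, choose $d\models p|ee_1f$ with $d\,E_{e_1}\,a$. Then $d\,E_{e_1}\,d_{1,a}$. By (2), $d\,E_e\,d_{1,a}$, and so $d\,E_e\,\sigma(d_{0,a})$. Both $d$ and $\sigma(d_{0,a})$ realize $p|ef$, so (2) gives $d\,E_f\,\sigma(d_{0,a})$. Since $\sigma(d_{0,a})\,E_f\,a$, we get $d\,E_f\,a$, which proves the claim.

Lemma 5.3 now gives $f\sim_{L_0}e_1$, and so $e\sim_{L_0}e_1$. But $L_0$ copies $K$ over $e_1$, a contradiction. ∎

**Corollary 5.5.** *Let $(a_i)_{i<\kappa}$ and $(b_i)_{i<\kappa}$ each be Morley over each of $e,e'\in Z$. If $a_i\,E_e\,b_i$ for all $i$, then $a_i\,E_{e'}\,b_i$ for all large $i$.*

*Proof.* For large $i$, choose $d\models p|ee'$ with $d\,E_e\,a_i$, so that also $d\,E_e\,b_i$. Proposition 5.4 and (4), applied to both sequences, give $d\,E_{e'}\,a_i$ and $d\,E_{e'}\,b_i$. ∎

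### 5.3. Comparison on a single pair

**Proposition 5.6.** *Let $c'\in Z$, and let $I$ be infinite. Suppose $I+a_*$ and $I+b_*$ are each Morley over $c$ and over $c'$. If $a_*\,E_c\,b_*$, then $a_*\,E_{c'}\,b_*$.*

*Proof.* Suppose that $\neg\varepsilon(a_*,b_*,c')$ with $\varepsilon\in\pi$. By compactness, we may assume that $I$ has order type $\omega+\omega$. Take $\delta$ for $\varepsilon$ from Lemma 5.1, with $\delta\vdash\varepsilon$. We prove the following for every $n\ge1$.

**(P$_n$)** There are $e^+,e^-\in Z$ and sequences $\bar a=(a_i)_{i<n}$ and $\bar b=(b_i)_{i<n}$, each Morley over $e^+$ and over $e^-$, such that $a_i\,E_{e^+}\,b_i$ and $\neg\delta(a_i,b_i,e^-)$ for all $i<n$.

By compactness the same then holds for sequences of length $\kappa$, which contradicts Corollary 5.5.

(P$_1$) holds by assumption. Suppose that $\bar a,\bar b,e^+,e^-$ witness (P$_n$), and let $J_1$ be Morley over $e^+$ of length $\omega$.

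Recall that $e^+$ enumerates a conjugate of $C_0I_0$. Grouped into $n$-tuples, $I_0$ is a Morley sequence of $p^{(n)}$ over $C_0$. So Lemma 4.1, applied to $p^{(n)}$, lets us choose recursively for $j<\kappa$ tuples
$$(\bar a^j,\bar b^j,e_j^-)\equiv_{e^+}(\bar a,\bar b,e^-)$$
such that $\bar a^j$ and $\bar b^j$ are each Morley over $e^+J_1\bar a^{<j}\bar b^{<j}$.

Let $K_a=\sum_j\bar a^j$ and $K_b=\sum_j\bar b^j$. These are blocks, Morley over $e^+J_1$. Let $J_3$ be Morley of length $\omega$ over everything chosen so far. Let $D$ contain all of these tuples, including $J_3$.

Put $J=J_1+J_3$, and choose $a,b,e,e'$ with
$$(J,a,b,e,e')\equiv(I,a_*,b_*,c,c').$$
Since $J_3$ is Morley over $e'J_1$, Lemma 4.1 lets us move $(a,b,e)$ over $e'J$ so that $a,b\models p|De'$. We have $a\,E_e\,b$ and $\neg\varepsilon(a,b,e')$. By Lemma 5.1, $\neg\delta(a,b,e_j^-)$ for every $j$. Moreover, $\bar a^j+a$ and $\bar b^j+b$ are Morley over $e_j^-$.

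The sequence $J_1+K_a+J_3$ is indiscernible, and $J_1+J_3$ is $ea$-indiscernible because $J+a$ is Morley over $e$. Apply Corollary 2.2 to an $ea$-indiscernible tail of $K_a$. It shows that this tail, followed by $a$, is Morley over $e$. Likewise a tail of $K_b$, followed by $b$, is Morley over $e$.

Corollary 5.5, applied to $e^+$ and $e$, now gives $a_i^j\,E_e\,b_i^j$ for all $i<n$ and all large $j$. For large $j$, the tuples $\bar a^j+a$, $\bar b^j+b$, $e$ and $e_j^-$ therefore witness (P$_{n+1}$). ∎

*Proof of Theorem B.* Replacing $c$ by a conjugate, assume that $I$ is Morley over $c$. We apply Lemma 4.3(c) with $B=AI$ and $D=cI$. Condition (G) is Lemma 4.1.

For (W), note that $E_D$ agrees with $E_c$ on $p|D$. Let $a,b,a',b'\models p|D$, with $a\,E_c\,b$ and $\tau(a'b')=ab$ for some $\tau\in\operatorname{Aut}(\mathfrak U/AI)$. Then $I+a$ and $I+b$ are Morley over $c$ and over $\tau(c)$. Proposition 5.6 gives $a\,E_{\tau(c)}\,b$, that is, $a'\,E_c\,b'$. So $AI$ is a base.

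In the two special cases there is a global $A$-invariant type $r\supseteq p^{(\omega)}|A$ that commutes with $p$ [S2, §2.2]. If $p$ is generically stable, take $r=p^{(\omega)}$. If $p$ is definable over the model $A$, take a coheir. We apply Lemma 4.3(c) with $B=A$ and any base $D$.

For (G), given a family of realizations of $p|A$, let $I$ realize $r$ over $A$ and that family. By commutation, each member of the family realizes $p|AI$, so Lemma 4.1 applies.

For (W), let $a,b,a',b'\models p|D$ with $ab\equiv_Aa'b'$, and take $I\models r|Daba'b'$. Then $ab\equiv_{AI}a'b'$ by invariance of $r$, and all four elements realize $p|DI$ by commutation. On $p|DI$, the relations $E_D$ and $E_{AI}$ both agree with $E_{DI}$. Hence $a\,E_D\,b$ if and only if $a'\,E_D\,b'$. ∎

## 6. Proof of Theorem C

We use that ACVF has NIP and quantifier elimination, and that its residue field $\mathcal O/\mathfrak m$ is a stably embedded pure algebraically closed field, hence a stable quotient (see [HHM]).

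Let $M$ be $\mathbb Q^{\rm alg}$ with a 2-adic valuation $v$. Its value group is $\mathbb Q$. In its completion $\mathbb C_2\subseteq\mathfrak U$, choose $c=(c_1,\dots,c_n)$ algebraically independent over $M$. Put $\mu=\{u:v(u)>\mathbb Q\}$. Since $M$ is dense in $\mathbb C_2$, every $M$-conjugate of $c$ lies in $c+\mu^n$. By Taylor expansion,
$$v\bigl(P(c+u)-P(c)\bigr)>v(P(c))\qquad(0\ne P\in M[z],\ u\in\mu^n).\tag{6}$$

**The type.** Let $g$ be the generic type of $\mathcal O$, which says that the residue is transcendental. Let $q(\zeta)$ be the global type saying that $-v(\zeta)$ lies in the cut immediately above $\mathbb Q$. Both types are complete and $M$-invariant.

Write $w\gg w'$ if $w>kw'$ for all $k\in\mathbb N$. A sequence $(\zeta_i)$ is Morley in $q$ over a field $F\supseteq M$ exactly when the values $w_i=-v(\zeta_i)$ satisfy
$$\gamma\gg w_1\gg w_2\gg\cdots>\mathbb Q\qquad\text{for all }\gamma\in v(F^\times)\text{ above }\mathbb Q.\tag{7}$$

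Let $\bar\zeta$ be Morley in $q$ over $F$, and let $\bar t$ be Morley in $g$ over $F$. The values of $\bar\zeta$ are rationally independent over $v(F^\times)$, and the residues of $\bar t$ are algebraically independent over the residue field of $F$. Therefore
$$v\Bigl(\sum a_{\alpha\beta}\bar\zeta^\alpha\bar t^\beta\Bigr)=\min_{\alpha,\beta}v\bigl(a_{\alpha\beta}\bar\zeta^\alpha\bigr)\qquad(a_{\alpha\beta}\in F).\tag{8}$$
This determines $\operatorname{tp}(\bar\zeta\bar t/F)$. In particular, each of the two sequences is Morley over $F$ together with the other.

Let $p$ be the global type of
$$(\xi,\ \xi\cdot c+t),\qquad \xi\models q^{(n)},\quad t\models g.$$
If $c'\equiv_Mc$, then $\xi\cdot(c'-c)\in\mathfrak m$. So replacing $c$ by $c'$ only replaces $t$ by an element with the same residue. Hence $p$ is $M$-invariant.

Let $N$ and $J$ be as in Theorem C. By saturation, $N$ contains an $M$-conjugate of $c$ over which $J$ is Morley. After applying an automorphism over $M$, we may assume that $c\in N$ and that $J$ is Morley over $Mc$. Write
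$$J=(\xi^j,\ \xi^j\cdot c+t^j)_{1\le j<n},\qquad E=E^{\rm st}(p|N).$$
We will find two pairs of realizations of $p|N$ that have the same type over $MJ$, exactly one of which lies in $E$.

**A pair in $E$.** Take $t\models g|N$ and $\xi\models q^{(n)}|Nt$. The pullback of $E$ under $y\mapsto(y,y\cdot c+t)$ is an $Nt$-type-definable equivalence relation on $q^{(n)}|Nt$ with stable quotient.

Let $H$ be a Morley sequence of $q^{(n)}$ over $Nt\xi$ of length $\omega$. By Lemma 4.2(a), applied to $q^{(n)}$, this pullback relates $\xi$ to some $\xi'\models q^{(n)}|NtH$. By (7), $\xi'\models q^{(n)}|Nt\xi$. Thus
$$a=(\xi,\ \xi\cdot c+t),\qquad b=(\xi',\ \xi'\cdot c+t)$$
realize $p|N$ and satisfy $a\,E\,b$.

**A conjugate pair outside $E$.** Let $\Xi$ be the matrix with rows $\xi^1,\dots,\xi^{n-1},\xi$, and put $w_{jk}=-v(\Xi_{jk})$. The entries of $\Xi$, read row by row and followed by those of $\xi'$, form a Morley sequence of $q$ over $Mc$.

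By (7), the diagonal term is the unique term of least valuation in $\det\Xi$. So $v(\det\Xi)=-\sum_{j\le n}w_{jj}$. In the same way, every maximal minor of the first $n-1$ rows has valuation at least $-\sum_{j<n}w_{jj}$. By Cramer's rule, the solution $u$ of
$$\xi^j\cdot u=0\ \ (j<n),\qquad \xi\cdot u=1$$
satisfies $v(u_k)\ge w_{nn}$ for all $k$. Hence $u\in\mu^n$ and $\xi'\cdot u\in\mathfrak m$.

Let $R=M[\Xi,\xi',t^1,\dots,t^{n-1},t]$, and let $0\neq P\in R[z]$. Expand $P$ in monomials in the listed generators of $R$, with coefficients in $M[z]$. Apply (8) over $M(c)$, and apply (6) to each nonzero coefficient. This gives $v(P(c+u))=v(P(c))$. By quantifier elimination, some automorphism $\sigma$ over $R$ sends $c$ to $c+u$.

Since $\xi^j\cdot u=0$ for $j<n$, the automorphism $\sigma$ fixes $MJ$. Moreover,
$$\sigma(a)=(\xi,\ \xi\cdot c+t+1),\qquad \sigma(b)=(\xi',\ \xi'\cdot c+t+\xi'\cdot u).$$
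Both realize $p|N$, because $t+1$ and $t+\xi'\cdot u$ realize $g|N$.

The $N$-definable map $(y,\eta)\mapsto\operatorname{res}(\eta-y\cdot c)$ sends $p|N$ into the residue field. Its kernel has stable quotient and therefore contains $E$. The map takes the value $\operatorname{res}(t)+1$ at $\sigma(a)$ and the value $\operatorname{res}(t)$ at $\sigma(b)$. So $(\sigma(a),\sigma(b))\notin E$, although this pair has the same type over $MJ$ as $(a,b)\in E$. Hence $E$ is not relatively type-definable over $MJ$. ∎

## References

- **[HHM]** D. Haskell, E. Hrushovski, D. Macpherson, *Stable domination and independence in algebraically closed valued fields*, Lecture Notes in Logic 30, Cambridge University Press, 2008.
- **[HP]** M. Haskel, A. Pillay, On maximal stable quotients of definable groups in NIP theories, *J. Symbolic Logic* 83 (2018); arXiv:1606.01182.
- **[KP]** K. Krupiński, A. Portillo, Maximal stable quotients of invariant types in NIP theories, *J. Symbolic Logic*, published online 2023; arXiv:2302.02389.
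- **[KP2]** K. Krupiński, A. Portillo, Maximal WAP and tame quotients of type spaces, arXiv:2501.15632.
- **[Po]** A. Portillo Fernández, *Canonical quotients in model theory*, doctoral thesis, University of Wrocław, 2024; arXiv:2412.14862.
- **[S1]** P. Simon, Distal and non-distal NIP theories, *Ann. Pure Appl. Logic* 164 (2013); arXiv:1103.2239.
- **[S2]** P. Simon, *A guide to NIP theories*, Lecture Notes in Logic 44, Cambridge University Press, 2015.
- **[S3]** P. Simon, Type decomposition in NIP theories, *J. Eur. Math. Soc.* 22 (2020); arXiv:1604.03841.
- **[SV]** P. Simon, M. Vicaría, On descent and germs, arXiv:2407.19336.
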